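\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\ES}{EhrSpec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Ehrhart spectra via the mean ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of a theorem of Bj\"orklund, Cullman and Fish: if
$r \geq 2$ and $E \subseteq \bZ^r$ has positive upper Banach density, then for some
$n$ the Ehrhart polynomial of every simplex with vertices in $n\bZ^r$ is attained by
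a simplex with vertices in $E$. We derive the underlying multiple recurrence theorem
from von Neumann's mean ergodic theorem, with no Fourier analysis or equidistribution.
The argument does not need ergodicity and gives the optimal lower bound.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $r \geq 2$. By a \emph{simplex} we mean the convex hull of $r+1$
affinely independent points of $\bZ^r$. We are interested in the simplices whose
vertices lie in a set $E \subseteq \bZ^r$ for which the \emph{upper Banach density}
\[
  d^*(E) := \limsup_{N \to \infty} \, \sup_{z \in \bZ^r}
  \frac{|E \cap (z + [0,N-1]^r)|}{N^r}
\]
is positive. Bj\"orklund and Fish \cite{BF} showed that the volumes of these simplices
include all positive multiples of some integer. Fish and Skinner \cite{FS} then bounded
that integer in terms of the density.

A finer invariant of a simplex $\Delta$ is the counting function
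$t \mapsto |t\Delta \cap \bZ^r|$, $t \in \bN$. It is a polynomial by a theorem of
Ehrhart \cite{Ehrhart}, and its leading coefficient is the volume of $\Delta$. The
following notion and theorem are due to Bj\"orklund, Cullman and Fish
\cite[Definition 1.2 and Theorem 1.3]{BCF}.

\begin{defi}[Ehrhart spectrum]
We write $\ES(E)$ for the set of polynomials $t \mapsto |t\Delta \cap \bZ^r|$ obtained
as $\Delta$ runs through the simplices having all their vertices in $E$.
\end{defi}

\begin{thm}\label{ehrhart}
If $E \subseteq \bZ^r$ and $d^*(E) > 0$, then $\ES(n\bZ^r) \subseteq \ES(E)$ for some
$n \in \bN$.
\end{thm}

Our aim is to give a simple proof of this result. As in \cite{BCF}, we show that $E$
contains a unimodular copy of every simplex with vertices in $n\bZ^r$. The next
statement is \cite[Theorem 1.4]{BCF}, together with a lower bound on the density of
the copies.

\begin{thm}\label{combinatorial}
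For every $E \subseteq \bZ^r$ and $\epsilon > 0$ there is $n \in \bN$ with the following
property. Whenever $v_1, \dots, v_r \in \bZ^r$ are linearly independent, some
$\gamma \in \SL_r(\bZ)$ satisfies
\[
  d^*\bigl(\{ v_0 \in E : v_0 + n\gamma(v_k) \in E \text{ for } k = 1, \dots, r \}\bigr)
  \geq d^*(E)^{r+1} - \epsilon .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{ehrhart} using Theorem \ref{combinatorial}]
Take the $n$ that corresponds to some $\epsilon < d^*(E)^{r+1}$. A simplex $\Delta$
with vertices in $n\bZ^r$ has a vertex set of the form
$\{z, z + nv_1, \dots, z + nv_r\}$, with $v_1, \dots, v_r \in \bZ^r$ linearly
independent. We thus find $v_0$ and $\gamma$ such that
$\Delta' := v_0 + \gamma(\Delta - z)$ has its vertices in $E$. For $t \in \bN$, the map
$x \mapsto tv_0 + \gamma(x - tz)$ is a bijection from $t\Delta \cap \bZ^r$ to
$t\Delta' \cap \bZ^r$, so $\Delta$ and $\Delta'$ have the same Ehrhart polynomial.
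\end{proof}

Theorem \ref{combinatorial} comes in turn from a recurrence theorem. In
\cite[Theorem 1.6]{BCF} the action is ergodic and the conclusion is that the
intersection has positive measure. We prove the following stronger form.

\begin{thm}\label{dynamical}
Suppose that $\bZ^r$ acts on a probability space $(X,\mu)$ preserving $\mu$. For every
measurable $B \subseteq X$ and $\epsilon > 0$ there is $n \in \bN$ with the following
property. Whenever $v_1, \dots, v_r \in n\bZ^r$ are linearly independent, some
$\gamma \in \SL_r(\bZ)$ satisfies
\[
  \mu\bigl(B \cap \gamma(v_1).B \cap \dots \cap \gamma(v_r).B\bigr)
  \geq \mu(B)^{r+1} - \epsilon .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{combinatorial} using Theorem \ref{dynamical}]
This is Furstenberg's correspondence principle \cite{Fur}, which we recall. Let $\bZ^r$
act on $X = \{0,1\}^{\bZ^r}$ by $(v.x)(z) = x(z-v)$, and let $B = \{x : x(0) = 1\}$.
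Choose cubes $Q_i$ with side lengths tending to infinity and
$|E \cap Q_i|/|Q_i| \to d^*(E)$. Let $\mu$ be a weak$^*$ limit point of the measures
$|Q_i|^{-1} \sum_{z \in Q_i} \delta_{\chi_{E-z}}$. Then $\mu$ is invariant,
$\mu(B) = d^*(E)$, and
\[
  \mu\Bigl(\bigcap_{v \in F} v.B\Bigr) \leq d^*\Bigl(\bigcap_{v \in F} (E - v)\Bigr)
  \quad \text{for every finite } F \subseteq \bZ^r .
\]
Now apply Theorem \ref{dynamical} to $nv_1, \dots, nv_r$, and take
$F = \{0, n\gamma(v_1), \dots, n\gamma(v_r)\}$.
\end{proof}

\begin{rem}
The bound in Theorem \ref{dynamical} is optimal: in a Bernoulli shift, with $B$
depending on one coordinate, the left-hand side equals $\mu(B)^{r+1}$ for every
$\gamma$. The assumption $r \geq 2$, implicit in \cite{BCF}, is necessary. Indeed, for
$E = \{k \in \bZ : k\sqrt{2} \bmod 1 \in [0,1/4)\}$, the set $E - E$ contains no
progression $n\bN$.
\end{rem}

\begin{rem}
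The proof in \cite{BCF} passes to an ergodic component for a finite-index subgroup. It
then looks in the orbit of $v_1$ for a vector that is both a good return time for $B$
and an expansive direction in the sense of \cite{BF}, and shears the other vectors
along it. The search for this vector uses stationary measures on projective space and
the equidistribution theorem of Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM}.
Cullman and Skinner \cite{CS} avoid random walks by means of exponential sums over
primitive vectors, a density estimate for expansive directions and a measure increment.
They treat tuples of bounded determinant, for which they also bound $n$ (we do not),
and they note without giving details that their method would reprove
\cite[Theorem 1.6]{BCF}.

We keep the idea of shearing from \cite{BCF}. What is new is that no separate search
is needed. All directions outside finitely many hyperplanes are good for averaging,
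and a shear along a good direction produces a return time that is again a good
direction. One step, repeated $r$ times, therefore places all the vectors, including
the first.
\end{rem}

\section{General setup}

From now on $(X,\mu)$ is a probability space with a measure-preserving action of
$\bZ^r$. The group acts by isometries on the real Hilbert space $L^2(\mu)$ through
$(v.f)(x) = f((-v).x)$, so that $v.\chi_B = \chi_{v.B}$. All hyperplanes in $\bR^r$
pass through the origin.

For a subgroup $H \leq \bZ^r$, let $P_H$ be the orthogonal projection onto the
$H$-invariant functions. It is a conditional expectation, so it preserves integrals
and the bounds $0 \leq f \leq 1$. Von Neumann's mean ergodic theorem states that, for
$f \in L^2(\mu)$ and $w \in \bZ^r$,
\begin{equation}\label{met}
  \frac{1}{N} \sum_{m=1}^N (mw).f \longrightarrow P_{\bZ w} f
  \quad \text{in } L^2(\mu).
\end{equation}
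One consequence is that
\begin{equation}\label{product}
  P_{\bZ w} P_H = P_{H + \bZ w} .
\end{equation}
Indeed, by \eqref{met} the function $P_{\bZ w} P_H f$ is a limit of $H$-invariant
functions, so it is $(H + \bZ w)$-invariant. It also has the same inner product as $f$
with every $(H + \bZ w)$-invariant function.

We move inside an $\SL_r(\bZ)$-orbit by the following shears.

\begin{lem}\label{shear}
Let $u_1, \dots, u_r \in \bZ^r$ and $D = \det(u_1, \dots, u_r)$. For $j \neq k$ and
$m \in \bZ$, some element of $\SL_r(\bZ)$ sends $u_k$ to $u_k + mDu_j$ and fixes $u_l$
for all $l \neq k$.
\end{lem}

\begin{proof}
Put $\phi(x) = \det(u_1, \dots, u_{k-1}, x, u_{k+1}, \dots, u_r)$. The map
$x \mapsto x + m\phi(x)u_j$ has an integer matrix and acts on $u_1, \dots, u_r$ as
required. Its determinant is $1 + m\phi(u_j) = 1$.
\end{proof}

\begin{rem}
The factor $D$ cannot simply be omitted, as $(u_1,u_2) = (e_1, 2e_2)$ shows. It is
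missing from Remark 2.4 in the arXiv version of \cite{BCF}, and it is present in
\cite{CS}.
\end{rem}

\section{Proof of Theorem \ref{dynamical}}

The following lemma says that averaging along almost any single direction has nearly
the same effect as averaging over a whole sublattice. We prove it in
Section \ref{sec:directions}.

\begin{lem}\label{directions}
For every $f \in L^2(\mu)$ and $\delta > 0$ there are $n \in \bN$ and a finite union
$Z \subseteq \bR^r$ of hyperplanes such that
\[
  \| P_{\bZ w} f - P_{n\bZ^r} f \|_2 < \delta
  \quad \text{for all } w \in n\bZ^r \setminus Z .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{dynamical}]
Let $n$ and $Z$ be given by Lemma \ref{directions} for $f = \chi_B$ and
$\delta = \epsilon/r$. Put $g := P_{n\bZ^r} \chi_B$, so that $0 \leq g \leq 1$.

Fix linearly independent $v_1, \dots, v_r \in n\bZ^r$, with determinant $D \neq 0$, and
let $\cO$ be the $\SL_r(\bZ)$-orbit of the tuple $(v_1, \dots, v_r)$. Every
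$u = (u_1, \dots, u_r) \in \cO$ has entries in $n\bZ^r$ and determinant $D$. We use the
convention $u_0 := u_r$, and define
\[
  I_k(u) := \int_X \chi_B \cdot \prod_{l=1}^k \chi_{u_l.B} \cdot g^{r-k} \, d\mu
  \qquad (0 \leq k \leq r).
\]
We show by induction on $k = 0, \dots, r$ that there is $u \in \cO$ with
\begin{equation}\label{claim}
  u_k \notin Z \quad \text{and} \quad I_k(u) \geq \mu(B)^{r+1} - k\delta .
\end{equation}
The case $k = r$ proves the theorem.

\medskip
\noindent\emph{The case $k = 0$.}
Since $g^r$ is $n\bZ^r$-invariant, Jensen's inequality gives, for every $u$,
\[
  I_0(u) = \int_X \chi_B \, g^r \, d\mu = \int_X g^{r+1} \, d\mu \geq \mu(B)^{r+1} .
\]
By Lemma \ref{shear}, for each $t \in \bZ$ the orbit $\cO$ contains a tuple with last
entry
\[
  u_r = v_r + D(t v_1 + t^2 v_2 + \dots + t^{r-1} v_{r-1}) .
\]
As $v_1, \dots, v_r$ span $\bR^r$, a nonzero linear form evaluated at this vector is a
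nonzero polynomial in $t$. Hence $u_0 = u_r \notin Z$ when $t$ is large.

\medskip
\noindent\emph{From $k-1$ to $k$.}
Suppose that $u$ satisfies \eqref{claim} for $k-1$, and put
$w := Du_{k-1} \in n\bZ^r \setminus Z$. Let $u^{(m)}$ be the tuple obtained from $u$ on
replacing $u_k$ by $u_k + mw$. It lies in $\cO$ by Lemma \ref{shear} (for $k = 1$ we
use $r \neq 1$ here). With
$F := \chi_B \cdot \prod_{l=1}^{k-1} \chi_{u_l.B} \cdot g^{r-k}$ we have
\[
  I_{k-1}(u) = \int_X F g \, d\mu, \qquad
  I_k(u^{(m)}) = \int_X F \cdot (u_k + mw).\chi_B \, d\mu .
\]
Note that $\|F\|_2 \leq 1$ and $u_k.g = g$. So \eqref{met}, Lemma \ref{directions} and
the Cauchy--Schwarz inequality give
\[
  \lim_{N \to \infty} \frac{1}{N} \sum_{m=1}^N I_k(u^{(m)})
  = \int_X F \cdot u_k.(P_{\bZ w} \chi_B) \, d\mu
  > \int_X F \cdot u_k.g \, d\mu - \delta
  = I_{k-1}(u) - \delta .
\]
Thus $I_k(u^{(m)}) > I_{k-1}(u) - \delta$ for infinitely many $m$. Since $w \notin Z$,
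the line $u_k + \bR w$ meets each of the hyperplanes forming $Z$ only once. One of these
$m$ therefore has $u_k + mw \notin Z$, and then $u^{(m)}$ satisfies \eqref{claim} for
$k$.
\end{proof}

\begin{rem}
Polynomial curves that leave every hyperplane were used in twisted recurrence by
Bulinski and Fish \cite{BuF}, together with Weyl's equidistribution theorem and
approximation by periodic functions. Here such a curve only supplies a starting point
outside $Z$. Comparing with a periodic function and applying Jensen's inequality is the
usual way to reach a Khintchine-type bound.
\end{rem}

\section{Proof of Lemma \ref{directions}}\label{sec:directions}

We split $f$ into pieces according to their exact groups of periods.

\begin{defi}[Pure function]
Let $H \leq \bZ^r$. We call $h \in L^2(\mu)$ \emph{$H$-pure} if it is $H$-invariant and
$P_{\bZ w} h = 0$ for every $w \in \bZ^r \setminus H$. We call $h$ \emph{pure} if it is
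$H$-pure for some $H$.
\end{defi}

\begin{lem}\label{pure}
Finite sums of pure functions are dense in $L^2(\mu)$.
\end{lem}

\begin{proof}
Scalar multiples of pure functions are pure, so it suffices to show that no $f \neq 0$
is orthogonal to all pure functions. We have $P_{\{0\}} f = f \neq 0$, and ascending
chains of subgroups of $\bZ^r$ terminate. Hence there is a subgroup $H$ that is maximal
subject to $P_H f \neq 0$. For $w \notin H$, \eqref{product} and maximality give
$P_{\bZ w} P_H f = P_{H + \bZ w} f = 0$. So $P_H f$ is $H$-pure, and
$\langle f, P_H f \rangle = \|P_H f\|_2^2 > 0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{directions}]
By Lemma \ref{pure} there are $h_1, \dots, h_s$, with each $h_i$ being $H_i$-pure for
some $H_i$, such that $\|f - \sum_i h_i\|_2 < \delta$. Choose $n$ so that $n\bZ^r$ is
contained in every $H_i$ of finite index. Every other $H_i$ has rank less than $r$ and
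so lies in a hyperplane. Let $Z$ be the union of these hyperplanes, one for each such
$i$.

For $w \in n\bZ^r \setminus Z$, consider the operator
\[
  Q := P_{\bZ w} - P_{n\bZ^r} = (\mathrm{Id} - P_{n\bZ^r}) P_{\bZ w},
\]
which has norm at most $1$. If $H_i$ has finite index, then both $P_{\bZ w}$ and
$P_{n\bZ^r}$ fix $h_i$. Otherwise $w \notin H_i$, and $P_{\bZ w} h_i = 0$. In either
case $Q h_i = 0$, and therefore
\[
  \|Qf\|_2 = \Bigl\| Q\Bigl(f - \sum_i h_i\Bigr) \Bigr\|_2 < \delta . \qedhere
\]
\end{proof}

\begin{rem}
In spectral terms, $h$ is $H$-pure when its spectral measure is carried by the
characters with kernel exactly $H$. The distinction between kernels of finite index and
kernels lying in a hyperplane is also the basis of the directional expansion theorem
\cite[Theorem 3.1]{BF}, of which Lemma \ref{directions} is an $L^2$ counterpart. An
older relative is the theorem of Pugh and Shub \cite{PS} that, in an ergodic
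$\bR^r$-action, all elements outside countably many hyperplanes are ergodic. The proof
of Lemma \ref{pure} is the familiar maximality argument for Noetherian modules.
\end{rem}

\end{document}
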